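\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\home}{\mathrm{home}}
\newcommand{\Fill}{\textsc{Fill}}

\title{Connectivity Oracles Under Vertex Failures\\
Below the $md_\star$ Preprocessing Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{vertex-failure connectivity oracle} preprocesses a graph with $n$ vertices and $m$ edges, receives $d\le d_\star$ failed vertices, and then answers connectivity queries among the survivors. The best known oracle \cite{BFSW26} has $\tilde O(m)$ space, $\tilde O(d^2)$ update time, $O(d)$ query time, and $\tilde O(md_\star)$ preprocessing time. This preprocessing time is conditionally optimal for combinatorial algorithms \cite{LS22}.

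We show that fast matrix multiplication improves it by a polynomial factor. Our deterministic oracle is built in $m^{1+o(1)}+O(md_\star^{0.853})$ time, with no loss in space, update time, or query time. It can also be built combinatorially in $O(md_\star\log^2n)$ time, and so it matches or improves all four bounds of \cite{BFSW26} for every $d_\star$. Along the way, we compute the weak low-degree Steiner forest decomposition of \cite{BFSW26} in optimal $O(m+n)$ time, instead of $O((m+n)\alpha(n))$.
\end{abstract}

\tableofcontents

\section{Introduction}

One failed vertex can shatter a graph into many pieces, yet connectivity after $d$ failures can be recovered in time that barely depends on the size of the graph. A \emph{$d_\star$-vertex-failure connectivity oracle} does this. After \emph{preprocessing} $G=(V,E)$, it accepts an \emph{update} $D\subseteq V$ with $|D|=d\le d_\star$, followed by \emph{queries} asking whether two vertices lie in the same component of $G-D$.

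\paragraph{History.}
Duan and Pettie \cite{DP20} based their oracles on a hierarchy of low-degree Steiner forests, which took $O(mn\log n)$ time to build. Long and Saranurak \cite{LS22} lowered the preprocessing time to $m^{1+o(1)}+\tilde O(md_\star)$, with $d^2n^{o(1)}$ update time and $O(d)$ query time, and Long and Wang \cite{LW24} lowered the update time to $\tilde O(d^2)$. Most recently, Bhattacharya, Farokhnejad, Saranurak, and Wang \cite{BFSW26} introduced a \emph{weak} low-degree Steiner forest decomposition, computed it in $O((m+n)\alpha(n))$ time, and derived an oracle with $O(md_\star\log^3n)$ preprocessing time.

The product $md_\star$ also appears in the preprocessing times of \cite{Kos23,LLP26}, and \cite{LS22} prove a matching conditional lower bound. As they point out, that bound applies only to combinatorial algorithms. The algebraic oracle of van den Brand and Saranurak \cite{BS19} does use fast matrix multiplication, but it is randomized, needs $n^2$ space and $n^\omega$ preprocessing time even on sparse graphs, and has slower updates and queries. This leaves the following question:
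\begin{center}
\emph{Can $\tilde O(m)$ space, $\tilde O(d^2)$ update time, and $O(d)$ query time be achieved\\ with $m^{1+o(1)}d_\star^{1-\Omega(1)}$ preprocessing time?}
\end{center}

\subsection{Our Result}

The answer is yes. Fix a constant $\omega\in[2,3]$ such that the integer product of two $t\times t$ zero-one matrices can be computed in $O(t^\omega)$ time, and let
\[
\mu:=\frac{6-\omega}{9-2\omega}\in[4/5,1].
\]
By \cite{ADV25} we may take $\omega=2.372$, which gives $\mu<0.8525$.

\begin{theorem}\label{thm:oracle}
For every connected undirected graph $G$ and every $d_\star\le n$, there is a deterministic $d_\star$-vertex-failure connectivity oracle with $O(m\log^2n\log d_\star)$ space, $O(d^2\log^2n\,(\log n+\log^2d))$ update time, and $O(d)$ query time. It can be constructed deterministically
\begin{enumerate}
\item\label{it:fast} in $m^{1+o(1)}+O(md_\star^{\mu+\varepsilon})$ time for any constant $\varepsilon>0$, and in particular in $m^{1+o(1)}+O(md_\star^{0.853})$ time; or
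\item\label{it:comb} in $O(md_\star\log^2n)$ time, without fast matrix multiplication.
\end{enumerate}
\end{theorem}

Part~\ref{it:fast} is our main contribution. It saves a polynomial factor whenever $d_\star=n^{\Omega(1)}$. Part~\ref{it:comb} improves on \cite{BFSW26} for small $d_\star$ as well; see Table~\ref{tab:oracle}.\footnote{Space means the size of the finished oracle; Part~\ref{it:fast} may use more working memory during preprocessing. A disconnected graph is handled one component at a time. As with earlier oracles, $m$ can be reduced to $O(nd_\star)$ in linear time by \cite{NI92}.} The recently announced bound of $9/4$ on the matrix multiplication exponent \cite{OAI26} would replace $0.853$ by any constant above $5/6$. We do not claim that $\mu$ is optimal.

\begin{table}[ht]
\centering
\resizebox{\textwidth}{!}{%
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & Det./Rand. & Space & Preprocessing & Update & Query\\
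\hline\hline
\cite{BS19} & Rand. & $O(n^2)$ & $O(n^\omega)$ & $O(d^\omega)$ & $O(d^2)$\\
\hline
\cite{DP20} & Rand. & $O(m\log^6n)$ & $O(mn\log n)$ & $\tilde O(d^2)$ & $O(d)$\\
\hline
\cite{LS22} & Det. & $O(m\log^*n)$ & $m^{1+o(1)}+\tilde O(md_\star)$ & $d^2n^{o(1)}$ & $O(d)$\\
\hline
\cite{Kos23} & Det. & $O(md_\star\log n)$ & $O(md_\star\log n)$ & $O(d^4\log n)$ & $O(d)$\\
\hline
\cite{LW24} & Det. & $O(m\log^3n)$ & $m^{1+o(1)}+O(md_\star\log^3n)$ & $O(d^2(\log^7n+\log^5n\log^4d))$ & $O(d)$\\
\hline
\cite{BFSW26} & Det. & $O(m\log^3n)$ & $O(md_\star\log^3n)$ & $O(d^2\log^3n\log^4(d\log n))$ & $O(d)$\\
\hline
This paper & Det. & $O(m\log^2n\log d_\star)$ & $m^{1+o(1)}+O(md_\star^{0.853})$ & $O(d^2\log^2n\,(\log n+\log^2d))$ & $O(d)$\\
 & & & or $O(md_\star\log^2n)$ & & \\
\hline
\end{tabular}}
\caption{Theorem~\ref{thm:oracle} and the closest earlier oracles.}\label{tab:oracle}
\end{table}

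\paragraph{Techniques.}
We work in the framework of \cite{DP20}, where the main task is to record that the neighbors of an intact connected piece of $G$ remain connected to one another. From \cite{LS22} we take three ideas: representing a piece by a product set of pairs, subtracting damaged pieces inside Bor\r{u}vka's algorithm, and charging repairs to pairs of failed vertices. Unlike \cite{BFSW26}, we cannot use that oracle as a black box, because enumerating the pairs is what costs $md_\star$.

Our new step is a probing procedure that inspects only a small fraction of the pairs of each piece. It shows that the piece is cheap to repair, or that most of its pairs are redundant, or that its neighbors lie in a small set shared with many other pieces. In the last case one matrix product handles all these pieces together. Redundancy is certified by expansion, as in \cite{PT07,LPS25}, and the use of matrix multiplication on dense parts is in the spirit of \cite{ABKZ22}.

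\subsection{A Linear-Time Weak Low-Degree Steiner Forest Decomposition}

We also bring the decomposition of \cite[Theorem 1.1]{BFSW26} to optimal running time. Their theorem is the case $s=4$ below, with time $O((m+n)\alpha(n))$.

\begin{theorem}\label{thm:decomp}
Given a graph $G=(V,E)$, terminals $U\subseteq V$, and an integer $s\ge3$, one can deterministically compute in $O(m+n)$ time
\begin{enumerate}
\item\label{it:size} a set $X\subseteq V$ of size at most $|U|/(s-2)$; and
\item\label{it:forest} a forest $T\subseteq G$ of maximum degree at most $s$, with $U\subseteq V(T)$, in which any two terminals that are connected in $G-X$ are connected.
\end{enumerate}
\end{theorem}

The decomposition is weak because $T$ may pass through $X$. As observed in \cite{BFSW26}, its guarantee therefore survives when $X$ is enlarged. We use this to combine it with an expander decomposition.

\paragraph{Notation.}
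Graphs are simple and undirected. From Section~\ref{sec:hierarchy} on, $G$ is connected and $n\ge2$. We write $\log x$ for $\log_2\max\{x,2\}$, and $\tilde O(\cdot)$ hides powers of $\log n$. A \emph{pair} is an ordered pair of vertices, possibly equal. We use a word RAM with $\Theta(\log n)$-bit words, and dictionaries with $O(\log n)$ time per operation.

\section{Weak Low-Degree Steiner Forest Decomposition in Linear Time}

This section proves Theorem~\ref{thm:decomp}. As in \cite{BFSW26}, we greedily attach paths at vertices of small degree. The difference is that we finish one tree before starting the next, so trees never merge and no union-find structure is needed.

\subsection{Algorithm Description}

A vertex is \emph{fresh} until it is first visited. While a fresh terminal exists, run the following \emph{phase}.
\begin{itemize}
\item Visit a fresh terminal and make it a one-vertex tree $\tau$.
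\item While some $u\in V(\tau)$ with $\deg_\tau(u)<s$ has a fresh neighbor $x$, run a DFS from $x$ through fresh vertices, and halt it as soon as it visits a terminal. If it does visit one, add to $\tau$ the edge $ux$ and the DFS path from $x$ to that terminal. In either case, \emph{discard} the vertices from which the DFS backtracked.
\end{itemize}
Return the union $T$ of the trees and the set $X$ of vertices of degree $s$ in $T$.

\subsection{Correctness}

\textbf{Property \ref{it:size}.}
All leaves of $T$ are terminals, and a forest has at least $s-2$ leaves for each vertex of degree $s$.

\medskip\noindent
\textbf{Property \ref{it:forest}.}
New vertices enter a tree with degree at most $2$, so degrees never exceed $s$. Terminals are never discarded, so $U\subseteq V(T)$. At the end of a phase, a vertex outside $X$ that was visited in this phase has no fresh neighbor: either the DFS backtracked from it, or it has degree less than $s$ in the finished tree. Hence, if one endpoint of an edge of $G-X$ is ever visited, both are visited in the same phase. Terminals connected in $G-X$ are therefore visited in the same phase and belong to the same tree.

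\subsection{Implementation Details}

Keep the vertices of $\tau$ in a queue. Scan the adjacency list of each of them once, starting a DFS at every fresh neighbor until its degree reaches $s$. One scan suffices because degrees never drop and no vertex becomes fresh again. Each adjacency list is also scanned at most once by a DFS, so the total time is $O(m+n)$.

\section{Well-Linked Low-Degree Hierarchy}\label{sec:hierarchy}

We now build a low-degree hierarchy in the sense of \cite{DP20,LS22} that has constant degree and expansion at the same time.

\begin{definition}[Hierarchy]
A hierarchy of depth $p$ assigns a \emph{level} in $[1,p]$ to every vertex. Let $\calC_i$ be the set of connected components of the subgraph induced by the vertices of level at most $i$. Its members are the \emph{clusters} of level $i$; clusters of different levels are regarded as distinct. For $i<p$, the \emph{parent} of $\gamma\in\calC_i$ is the member of $\calC_{i+1}$ containing it. We write $U(\gamma)$ for the set of level-$i$ vertices of $\gamma\in\calC_i$, and $N(\gamma)$ for the set of vertices outside $\gamma$ that have a neighbor in $\gamma$. Finally, $\home(v)$ is the cluster $\gamma$ with $v\in U(\gamma)$.
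\end{definition}

The clusters form a tree with root $G$. A cluster counts as its own ancestor, but not as its own proper ancestor. The clusters containing $v$ are exactly the ancestors of $\home(v)$. A vertex of $N(\gamma)$ has higher level than $\gamma$ and is adjacent to it, so
\begin{equation}\label{eq:home}
v\in N(\gamma)\quad\Longrightarrow\quad \home(v)\text{ is a proper ancestor of }\gamma.
\end{equation}
Each edge contributes at most once per level to the sets $N(\gamma)$, so $\sum_\gamma|N(\gamma)|\le M$, where $M:=pm$.

A set $U$ is \emph{$\phi$-linked} in a graph $H$ if $|S|\ge\phi\min_{j}|(V_j\cup S)\cap U|$ for every partition $(V_1,S,V_2)$ of $V(H)$ in which $V_1,V_2$ are nonempty and not joined by an edge. The following is the vertex expander decomposition of \cite[Lemma 2.3 in the arXiv version]{LS22}, with $\phi$ chosen so that their bound $\phi n^{o(1)}|U|$ is at most $|U|/4$.

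\begin{lemma}[\cite{LS22}]\label{lem:expander}
For some $\phi=1/n^{o(1)}\le1$, there is a deterministic $m^{1+o(1)}$-time algorithm that, given $G$ and $U\subseteq V$, returns $X\subseteq V$ with $|X|\le|U|/4$ such that $U\cap V(C)$ is $\phi$-linked in $C$ for every component $C$ of $G-X$.
\end{lemma}

\begin{theorem}\label{thm:hierarchy}
In $O(m\log n)$ time one can compute a hierarchy of depth $p=O(\log n)$ and forests $T_1,\dots,T_p\subseteq G$ of maximum degree at most $6$ such that
\begin{itemize}
\item[(H1)] for every $\gamma\in\calC_i$, the set $U(\gamma)$ lies in one tree of $T_i$.
\end{itemize}
In $m^{1+o(1)}$ time one can also ensure that
\begin{itemize}
\item[(H2)] for every cluster $\beta$, every $f\ge1$, and every $D\subseteq V$ with $|D|\le f$, at most one component of $G-D$ contains more than $f/\phi$ vertices of $U(\beta)$.
\end{itemize}
\end{theorem}

\paragraph{Construction.}
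Start with $X_1=V$. Given $X_i\ne\emptyset$, apply Theorem~\ref{thm:decomp} to $(G,X_i)$ with $s=6$ to get $X_i'$ and $T_i$. If (H2) is required, apply Lemma~\ref{lem:expander} to $(G,X_i)$ to get $X_i''$; otherwise let $X_i''=\emptyset$. Put $X_{i+1}=X_i'\cup X_i''$. Let $p$ be the last index with $X_p\neq\emptyset$. The level of $v$ is the largest $i$ with $v\in X_i$.

\paragraph{Analysis.}
Since $|X_{i+1}|\le|X_i|/2$, the depth and running times are as claimed. A cluster $\beta\in\calC_i$ is connected, avoids $X_{i+1}$, and has $U(\beta)\subseteq X_i$. It thus lies in one component of $G-X_i'$, which gives (H1).

It also lies in one component $C$ of $G-X_i''$. Suppose that distinct components $C_1,C_2$ of $G-D$ each contain more than $f/\phi$ vertices of $U(\beta)$. Partition $V(C)$ into $V(C)\cap V(C_1)$, the separator $V(C)\cap D$, and the rest. The separator has size at most $f$, and each side has more than $f/\phi$ vertices of $X_i$. This contradicts $\phi$-linkedness and proves (H2).

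\section{Connectivity Oracles from Plans}\label{sec:oracle}

This section reduces the construction of the oracle to that of an object we call a \emph{plan}, and proves all of Theorem~\ref{thm:oracle} except Part~\ref{it:fast}. Property (H2) is not used here.

\subsection{Basic Tools}

\textbf{Range Sums.}
A set of $N$ weighted points in the plane can be stored in $O(N\log N)$ time and space so that the total weight in any axis-parallel rectangle is returned in $O(\log N)$ time \cite{Wil85}.

\medskip\noindent
\textbf{Sparse Certificates.}
Given a graph $H$ and an integer $f$, one can compute in linear time $f+1$ forests of $H$ whose union $H'$ has the following property: for every set $D$ of at most $f$ vertices, $H-D$ and $H'-D$ have the same connected components \cite{NI92}.

\begin{lemma}[Distinct Representatives]\label{lem:sdr}
Given $q$ sets of size $t\ge1$ such that every element lies in at most $t$ of them, one can choose a different element from each set in $O(qt\log(qt))$ time.
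\end{lemma}
\begin{proof}
The bipartite incidence graph has maximum degree $t$, so it can be properly edge-colored with $t$ colors within this time \cite{COS01}. Any one color class covers all the sets.
\end{proof}

The next lemma restates the Bor\r{u}vka step of \cite{LS22}.

\begin{lemma}\label{lem:boruvka}
Let $\Lambda=\Lambda^0-\sum_{j=1}^Fx_jy_j^\top$ be a nonnegative $K\times K$ matrix, given by $\Lambda^0$ and the vectors $x_j,y_j$. The components of the graph on $[1,K]$ with edges $\{ab:\Lambda_{ab}>0\}$ can be computed in $O((K^2+KF)\log^2K)$ time.
\end{lemma}
\begin{proof}
Replace $\Lambda$ by $\Lambda+\Lambda^\top$, which doubles $F$. Maintain a partition of $[1,K]$ into connected groups, initially singletons. In each round, sum the entries of $\Lambda^0$ and of the vectors by groups and take prefix sums, in $O(K^2+KF)$ time. The total $\Lambda$-weight between one group and a range of other groups can then be evaluated in $O(F+1)$ time. As $\Lambda$ is nonnegative, binary search finds for each group an adjacent group, if there is one. Merge along all these adjacencies. Each round at least halves the number of groups that are not entire components.
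\end{proof}

\subsection{Constructing the Oracle}\label{sec:construct}

Compute the hierarchy of Theorem~\ref{thm:hierarchy}. Store the sets $N(\gamma)$, the cluster containing each vertex at each level, and a constant-time lowest-common-ancestor structure \cite{HT84} for the cluster tree. Root the trees of each $T_i$ and list them one after another in preorder. Number $V$ by level, and within level $i$ according to the list of $T_i$. All this takes $O(M)$ time and space.

The rest is built separately for each power of two $f$ with $1\le f<2d_\star$.

\medskip\noindent
\textbf{Trimming the Neighborhoods.}
Let $H_i$ be the bipartite graph between $\calC_i$ and the vertices of level above $i$ in which $\gamma$ is adjacent to $N(\gamma)$. Let $H_i'$ be its sparse certificate for $f$ failures, and let $A_\gamma\subseteq N(\gamma)$ be the neighborhood of $\gamma$ in $H_i'$. Call $\gamma$ \emph{small} if $|A_\gamma|\le2f+1$, and \emph{big} otherwise.

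Orient each of the $f+1$ forests of $H_i'$ toward its roots. All out-degrees are at most $f+1$, so we can select $f+1$ in-neighbors of each big cluster, and no vertex is selected more than $f+1$ times. By Lemma~\ref{lem:sdr}, each big $\gamma$ gets a \emph{center} $c_\gamma\in A_\gamma$, and the centers within a level are distinct.

\medskip\noindent
\textbf{Plans.}
Small clusters are represented as follows.

\begin{definition}[Plan]\label{def:plan}
An $f$-plan specifies a set $R_\beta\subseteq V$ for every cluster $\beta$, with $\sum_\beta|R_\beta|\le M$, and gives every small cluster $\gamma$ one of the following:
\begin{itemize}
\item a \emph{row set} $B_\gamma\subseteq A_\gamma$ such that $A_\gamma\setminus B_\gamma$ is empty or lies in $R_\beta$ for a proper ancestor $\beta$ of $\gamma$;
\item a \emph{chain}, that is, a sequence $e_1,\dots,e_{|A_\gamma|}$ of pairs from $A_\gamma\times A_\gamma$.
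\end{itemize}
It must satisfy three properties.
\begin{itemize}
\item[(P1)] For every $\beta$ and every $D\subseteq V$ with $|D|\le f$, the set $R_\beta\setminus D$ lies in one component of $G-D$.
\item[(P2)] Every pair occupies $O(p\log f)$ positions in all chains together.
\item[(P3)] The multiset union of the sets $B_\gamma\times A_\gamma$ has at most $M$ distinct pairs. The plan lists them with their multiplicities.
\end{itemize}
\end{definition}

Both of our algorithms for computing a plan let clusters \emph{collect} pairs. As soon as $\gamma$ has collected $|A_\gamma|$ pairs, counted with repetition, it is \emph{complete}: these pairs become its chain and all work on $\gamma$ stops, even in the middle of a procedure. Hence at most $M$ pairs are ever collected. Both algorithms keep one dictionary of \emph{marked} pairs, initially empty, and use the following procedure.
\begin{quote}
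$\Fill(\gamma,B)$: Go through $B\times A_\gamma$, and let $\gamma$ mark and collect each unmarked pair. If $\gamma$ is not complete at the end, give it the row set $B$ and add one to the multiplicity of each pair in $B\times A_\gamma$.
\end{quote}

\begin{lemma}\label{lem:simpleplan}
An $f$-plan can be computed in $O(Mf\log n)$ time.
\end{lemma}
\begin{proof}
Let every $R_\beta$ be empty, and run $\Fill(\gamma,A_\gamma)$ for each small $\gamma$. No pair is collected twice, which gives (P2). Every pair of positive multiplicity is marked and was therefore collected, which gives (P3). The time is $O(\sum_{\gamma\text{ small}}|A_\gamma|^2\log n)=O(Mf\log n)$.
\end{proof}

\noindent
\textbf{Links.}
Fix any $f$-plan, and give each big cluster the row set $B_\gamma=\{c_\gamma\}$. The multiset of \emph{links} consists of
\begin{itemize}
\item a pair $(u,v)$ for each edge $uv$ of $G$;
\item the pairs $B_\gamma\times A_\gamma$ for each $\gamma$ with a row set;
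\item for each $\gamma$ with a chain, where $A_\gamma=\{a_1,a_2,\dots\}$, all pairs $(x,a_j)$ with $x\in e_j$ and all pairs $(x,y)$ with $x\in e_j$ and $y\in e_{j+1}$.
\end{itemize}
Links of the last two kinds \emph{belong} to $\gamma$, and both their ends are in $N(\gamma)$. There are $O(M)$ distinct links. Store them in a range-sum structure, weighted by multiplicity. Also store the sets $A_\gamma,B_\gamma,R_\beta$ as sorted arrays, the big clusters centered at each vertex, and the chains together with a dictionary from each pair to the positions it occupies.

Apart from computing the plan, one value of $f$ takes $O(M\log n)=O(m\log^2n)$ time and space. Summing over $f$ gives the space bound of Theorem~\ref{thm:oracle} and, with Lemma~\ref{lem:simpleplan}, the time bound in Part~\ref{it:comb}.

\subsection{Updating the Oracle}

Let $|D|=d\ge1$; the case $d=0$ is trivial. We use the structure with $d\le f<2d$. A cluster is \emph{affected} if it meets $D$. There are at most $d$ affected clusters per level, and their ancestors are affected too. Flag the failed vertices and affected clusters with a time stamp. A vertex $v\notin D$ is \emph{exposed} if $\home(v)$ is affected. The update builds a graph $\Gamma$ that describes connectivity among the exposed vertices, and then computes the components of $\Gamma$.

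\medskip\noindent
\textbf{Step 1: Intervals.}
By (H1), the exposed vertices of level $i$ lie in at most $d$ trees of $T_i$, one for each affected $\beta\in\calC_i$ with $U(\beta)\neq\emptyset$. Cut the preorder of each such tree before and after every failed vertex, and after the last descendant of every child of a failed vertex. Degrees are at most $6$, so this gives $O(d)$ pieces per level.

A piece that is not a single failed vertex lies in one component of $G-D$. Indeed, let $x,y\notin D$ be consecutive in preorder. If their tree path contains a failed vertex $z$, then $x$ is the last descendant of a child of $z$, and we have cut between $x$ and $y$.

The level-$i$ vertices of such a piece, if there are any, form an \emph{interval} of our numbering. The intervals $I_1,\dots,I_K$, where $K=O(pd)$, are disjoint, avoid $D$, and cover all exposed vertices. They become nodes of $\Gamma$. Binary search within a level finds the interval of a given vertex, if it has one, in $O(\log d)$ time.

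\medskip\noindent
\textbf{Step 2: Valid Links.}
Let $\Lambda_{ab}$ count the links in $I_a\times I_b$ that do not belong to an affected cluster. To represent $\Lambda$, make $K^2$ range-sum queries and subtract the links of affected chains one at a time; each such chain has $O(f)=O(d)$ links. Call the result $\Lambda^0$. An affected cluster with a row set contributes $|B_\gamma\cap I_a|\cdot|A_\gamma\cap I_b|$ to entry $(a,b)$. This is a rank-one term, and its two vectors are found by $O(K)$ binary searches. Apply Lemma~\ref{lem:boruvka} with $F\le pd$, and connect in $\Gamma$ the intervals of each resulting component.

\medskip\noindent
\textbf{Step 3: Failed Rows.}
For each affected $\beta$, connect all intervals that meet $R_\beta$. For each unaffected big $\gamma$ with $c_\gamma\in D$, connect all intervals that meet $A_\gamma$. There are at most $2pd$ such sets, and each takes $O(K)$ binary searches.

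\medskip\noindent
\textbf{Step 4: Broken Chains.}
Look up every pair in $D\times D$. For each position $j$ that such a pair occupies in the chain of an unaffected cluster $\gamma$, add a node $z_{\gamma,j}$ to $\Gamma$. Join it to the intervals of $a_j$ and of the vertices of $e_{j-1}$ and $e_{j+1}$, and to $z_{\gamma,j-1}$ and $z_{\gamma,j+1}$, whenever these exist. By (P2), we add $O(d^2p\log d)$ nodes.

\paragraph{Running Time.}
Forming the intervals takes $O(pd\log n)$ time. The range sums and binary searches in Steps 2 and 3 take $O(p^2d^2\log n)$ time, and Lemma~\ref{lem:boruvka} takes $O(p^2d^2\log^2(pd))$. Step 4 takes $O(d^2\log n+d^2p\log^2d)$. The total is $O(d^2\log^2n\,(\log n+\log^2d))$.

\paragraph{Correctness.}
Call a cluster \emph{maximal} if it is unaffected and its parent is affected. The maximal clusters partition the surviving vertices that are not exposed. By \eqref{eq:home}, if $\gamma$ is maximal then all of $N(\gamma)\setminus D$ is exposed. Consequently,
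\begin{equation}\label{eq:inside}
\text{every connected set of non-exposed survivors lies in one maximal cluster.}
\end{equation}
For exposed $a$ and $b$, write $a\sim b$ if their intervals are connected in $\Gamma$.

\begin{claim}\label{cl:trimmed}
If $\gamma$ is maximal, then $a\sim b$ for all $a,b\in A_\gamma\setminus D$.
\end{claim}
\begin{proof}
Suppose $\gamma$ has a row set. If some vertex of $B_\gamma$ survives, Step 2 connects it to all of $A_\gamma\setminus D$. Otherwise Step 3 applies: either $\gamma$ is big and its center has failed, or $A_\gamma\setminus D$ is empty, or it lies in $R_\beta$ for a proper ancestor $\beta$, which is affected.

Suppose $\gamma$ has a chain. Let $\rho_j$ be the interval of a surviving vertex of $e_j$, or the node $z_{\gamma,j}$ if there is none. By Step 2 or Step 4, $\rho_j$ is connected in $\Gamma$ to $\rho_{j+1}$, and to the interval of $a_j$ when $a_j\notin D$.
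\end{proof}

\begin{claim}\label{cl:full}
If $\gamma$ is maximal, then $a\sim b$ for all $a,b\in N(\gamma)\setminus D$.
\end{claim}
\begin{proof}
We use downward induction on the level $i$ of $\gamma$. Delete from $H_i$ the failed vertices and the affected clusters. Each vertex of $D$ accounts for at most one deleted node, so at most $f$ nodes are deleted. Since $a$ and $b$ remain connected through $\gamma$, some path of $H_i'$ joins them and avoids the deleted nodes.

Split this path at its exposed vertices, and consider a segment with ends $a',b'$. Its interior consists of unaffected clusters of level $i$ and non-exposed survivors of higher level. By \eqref{eq:inside}, these all lie in one maximal cluster $\gamma'$. This cluster has level at least $i$, and $a',b'\in N(\gamma')$. If its level exceeds $i$, then $a'\sim b'$ by induction. Otherwise the interior is the single node $\gamma'$, so $a',b'\in A_{\gamma'}$ and Claim~\ref{cl:trimmed} applies.
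\end{proof}

\begin{lemma}\label{lem:correct}
Two exposed vertices $a,b$ are connected in $G-D$ if and only if $a\sim b$.
\end{lemma}
\begin{proof}
Let each node $z_{\gamma,j}$ stand for the unaffected cluster $\gamma$. Then every node of $\Gamma$ lies in one component of $G-D$. Every connection made in $\Gamma$ is justified by surviving edges, by unaffected clusters, or by (P1). So $a\sim b$ implies that $a$ and $b$ are connected.

Conversely, split a path of $G-D$ from $a$ to $b$ at its exposed vertices. A segment that is a single edge is a link counted in Step 2. By \eqref{eq:inside}, the interior of any other segment lies in one maximal cluster, and Claim~\ref{cl:full} applies to its ends.
\end{proof}

\subsection{Answering Queries}

Let $a,b\notin D$ be the query vertices. For $v\in\{a,b\}$, the lowest affected cluster containing $v$ is the lowest among the $d$ lowest common ancestors of $\home(v)$ and $\home(x)$, for $x\in D$. If this cluster is $\home(v)$, then $v$ is exposed. Otherwise its child containing $v$ is the maximal cluster $\gamma_v$ of $v$.

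If $\gamma_a$ and $\gamma_b$ both exist and coincide, answer yes. Otherwise, replace each non-exposed $v$ by a surviving vertex of $N(\gamma_v)$, found by reading at most $d+1$ entries. If there is none, $\gamma_v$ is an entire component of $G-D$ and we answer no. Both vertices are now exposed, so we locate their intervals and apply Lemma~\ref{lem:correct}. The query takes $O(d)$ time.

\section{Fast Plans via Matrix Multiplication}\label{sec:fast}

It remains to compute a plan faster than in Lemma~\ref{lem:simpleplan}.

\begin{theorem}\label{thm:fastplan}
If the hierarchy satisfies (H2), an $f$-plan can be computed deterministically in $m^{1+o(1)}f^\mu$ time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}, Part~\ref{it:fast}]
Use the second construction of Theorem~\ref{thm:hierarchy} and the plans of Theorem~\ref{thm:fastplan} in Section~\ref{sec:construct}. Summed over $f$, the preprocessing time is at most $\eta md_\star^\mu$ for some $\eta=n^{o(1)}$. If $\eta\le d_\star^\varepsilon$, this is at most $md_\star^{\mu+\varepsilon}$. Otherwise it is at most $\eta^{1+1/\varepsilon}m=m^{1+o(1)}$.
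\end{proof}

\noindent
\textbf{Intuition.}
We can afford to inspect only about $f^\mu$ rows of $A_\gamma\times A_\gamma$. Each vertex keeps lists of the vertices seen so far in its inspected rows. If $\gamma$ adds many entries to these lists, it earns a chain. If it adds few, then nearly all of $A_\gamma$ lies inside the lists, and clusters sharing the same lists can be filled together by a matrix product. The product is cheap only if the lists are short. Here (H2) helps: a vertex with a long list stays attached to one large component whenever it survives, so it can be placed in $R_\beta$ and its list need not grow further.

\subsection{Algorithm Description}

Let $r$ be the least power of two with $r\ge2f^\mu$. All sets $R_\beta$ start empty. Run $\Fill(\gamma,A_\gamma)$ for every small $\gamma$ with $|A_\gamma|\le r$. Divide the other small clusters into $O(\log f)$ \emph{classes}, where class $k$ is a power of two with $r<k\le4f$ and contains those with $k/2<|A_\gamma|\le k$. We handle one class at a time, with the parameters
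\[
\lambda:=k/r,\qquad t:=r^2/k,\qquad \theta:=f/\phi+f+pf\lambda,\qquad w:=p(\theta+\lambda).
\]
Since $r^2\ge4f\ge k$, both $\lambda\ge2$ and $t\ge1$ are integers. Moreover, $t<r<k\le4f\le w$.

For each vertex $u$ and cluster $\beta$ there is a list $L_\beta(u)$ of distinct vertices; only nonempty lists are stored. The lists are emptied at the start of each class, whereas the marks and the sets $R_\beta$ are kept. \emph{Whenever $|L_\beta(u)|$ exceeds $\theta$, we insert $u$ into $R_\beta$.} Each class goes through three stages.

\medskip\noindent
\textbf{Stage 1: Probing.}
The clusters of the class take one turn each. At the start of the turn of $\gamma$, split $A_\gamma$ into \emph{parts} $P_\beta$: a vertex $h$ goes to $P_\beta$ for the highest proper ancestor $\beta$ of $\gamma$ with $h\in U(\beta)\cup R_\beta$. By \eqref{eq:home}, such a $\beta$ exists, and
\begin{equation}\label{eq:part}
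h\in P_\beta\quad\Longrightarrow\quad \beta\text{ is an ancestor of }\home(h).
\end{equation}
The parts stay fixed during the turn. To \emph{probe} $(u,\beta)$, append the vertices of $P_\beta\setminus L_\beta(u)$ to $L_\beta(u)$ one at a time, stopping after $\lambda$ of them. For each appended vertex $h$, the cluster $\gamma$ collects $(u,h)$; this does not mark the pair.

If every part has fewer than $2r$ vertices, run $\Fill(\gamma,A_\gamma)$ and end the turn. Otherwise let $\beta_0$ be the lowest cluster with $|P_{\beta_0}|\ge2r$.

\medskip\noindent
\emph{Case 1: $|A_\gamma\setminus R_{\beta_0}|<2r$.} Run $\Fill(\gamma,A_\gamma\setminus R_{\beta_0})$.

\medskip\noindent
\emph{Case 2: $|A_\gamma\setminus R_{\beta_0}|\ge2r$.} Choose $S\subseteq A_\gamma\setminus R_{\beta_0}$ and $S'\subseteq P_{\beta_0}$, each of size $2r$. Probe $(u,\beta_0)$ for every $u\in S$. Probe $(u',\beta)$ for every $u'\in S'$ and every proper ancestor $\beta$ of $\beta_0$.

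\medskip
If $\gamma$ is not complete after Case 2, call it \emph{pending}. It has collected fewer than $k=r\lambda$ pairs, so fewer than $r$ of its probes appended $\lambda$ vertices. We can therefore choose $S_\gamma\subseteq S$ and $S_\gamma'\subseteq S'$, each of size $r$, all of whose probes appended fewer than $\lambda$ vertices. The \emph{keys} of $\gamma$ are the $r^2$ triples $(\beta_0,u,u')$ with $u\in S_\gamma$ and $u'\in S_\gamma'$. Its \emph{core} $C_\gamma$ is the union of the parts $P_\beta$ over all ancestors $\beta$ of $\beta_0$. By the choice of $\beta_0$, we have $|A_\gamma\setminus C_\gamma|<2rp$.

After the last turn, define the \emph{universe} of a key by
\[
W(\beta_0,u,u'):=L_{\beta_0}(u)\ \cup\bigcup_{\beta\text{ proper ancestor of }\beta_0}L_\beta(u').
\]

\begin{claim}\label{cl:universe}
The universe of any key of a pending cluster $\gamma$ contains $C_\gamma$ and has at most $w$ vertices.
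\end{claim}
\begin{proof}
A probe $(u,\beta)$ that appends fewer than $\lambda$ vertices leaves $P_\beta\subseteq L_\beta(u)$, and lists only grow within a class. This gives the containment.

For the size, note that $(u,\beta)$ is probed only if $u\notin R_\beta$ at the start of the turn. For $S$ this holds by definition. For $S'$ it holds because a vertex of $P_{\beta_0}$ is in no $R_\beta$ with $\beta$ above $\beta_0$. So a list has at most $\theta$ entries before it is probed, and it is probed at most once per turn. Hence no list ever has more than $\theta+\lambda$ entries.
\end{proof}

\noindent
\textbf{Stage 2: Forming Batches.}
Go through the keys. As long as the current key belongs to at least $t$ pending clusters that are not yet in a batch, group $t$ of them into a \emph{batch} with this key.

Afterwards, every key belongs to fewer than $t$ of the leftover pending clusters. Split the $r^2=kt$ keys of each leftover cluster into $k$ sets of size $t$, and apply Lemma~\ref{lem:sdr} to all these sets together. Each leftover $\gamma$ receives $k$ keys, and no key is given out twice. For each received key $(\beta_0,u,u')$, let $\gamma$ collect $(u,u')$. Since $k\ge|A_\gamma|$, every leftover cluster becomes complete.

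\medskip\noindent
\textbf{Stage 3: Filling a Batch.}
Process the batches one at a time. Let $\gamma_1,\dots,\gamma_t$ be a batch and let $W$ be the universe of its key. By Claim~\ref{cl:universe}, $W$ contains all $t$ cores. Split $W$ into $\lceil|W|/t\rceil$ \emph{blocks} of size at most $t$. We locate unmarked pairs block by block, as in the witness search of \cite{CKL07}. For $h\in W$, a block $J$, and $j\in[1,t]$, maintain the counter
\[
c(h,J,j):=\bigl|\{v\in J\cap C_{\gamma_j}:(h,v)\text{ is unmarked}\}\bigr|.
\]
Let $Q$ be the $W\times W$ indicator matrix of the unmarked pairs, and let $Y$ be the $W\times[1,t]$ incidence matrix of the cores. The counters of block $J$ are the entries of $Q[W,J]\cdot Y[J,\cdot]$, and we initialize them by computing these products. Then proceed as follows.
\begin{enumerate}
\item For $j=1,\dots,t$, for each $h\in C_{\gamma_j}$, and for each block $J$ with $c(h,J,j)>0$, scan $J$ and let $\gamma_j$ mark and collect every unmarked $(h,v)$ with $v\in J\cap C_{\gamma_j}$. Whenever $(h,v)$ is marked, decrement $c(h,J,j')$ for all $j'$ with $v\in C_{\gamma_{j'}}$.
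\item Each $\gamma_j$ that is not complete goes through the pairs of $A_{\gamma_j}\times A_{\gamma_j}$ outside $C_{\gamma_j}\times C_{\gamma_j}$, and marks and collects the unmarked ones.
\item If $\gamma_j$ is still not complete, all of $A_{\gamma_j}\times A_{\gamma_j}$ is marked, and we give it the row set $A_{\gamma_j}$. Let $Y'$ consist of the columns of $Y$ for these clusters. Add the nonzero entries of $Y'Y'^\top$ to the multiplicities, which accounts for the pairs inside their cores. Add their other pairs one at a time.
\end{enumerate}

\subsection{Correctness}

Every small cluster ends with a chain or a row set, and every pair collected by $\gamma$ lies in $A_\gamma\times A_\gamma$. A row set is either $A_\gamma$ or, in Case 1, omits only vertices of $R_{\beta_0}$; the sets $R_\beta$ never shrink. Each insertion into a set $R_\beta$ is caused by a different act of collecting, so $\sum_\beta|R_\beta|\le M$. We check the remaining properties of Definition~\ref{def:plan}.

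\medskip\noindent
\textbf{Property (P1).}
By (H2), it suffices to prove the following.

\begin{claim}
If $|D|\le f$ and $u\in R_\beta\setminus D$, then the component of $u$ in $G-D$ contains more than $f/\phi$ vertices of $U(\beta)$.
\end{claim}
\begin{proof}
We use induction on the time at which $u$ enters $R_\beta$. At that time $L_\beta(u)$ has more than $\theta=f/\phi+f+pf\lambda$ distinct entries. At most $f$ of them are in $D$. At most $pf$ clusters meet $D$, and each appended at most $\lambda$ entries. So more than $f/\phi$ entries $h$ survive and were appended by a cluster $\gamma$ disjoint from $D$. Each of them is connected to $u$ in $G-D$, since $u,h\in N(\gamma)$.

If all these entries are in $U(\beta)$, we are done. Otherwise one of them was placed in a part $P_\beta$ because it was already in $R_\beta$. It entered $R_\beta$ before $u$, so the induction hypothesis applies to it.
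\end{proof}

\noindent
\textbf{Property (P2).}
Fix a pair $(x,y)$. Over the whole algorithm it is marked at most once, which covers all calls of $\Fill$ and all of Stage 3. Within one class, Stage 1 collects it only when $y$ is appended to some $L_\beta(x)$, which happens at most once for each $\beta$. Stage 2 collects it only when a key $(\beta_0,x,y)$ is given out, which happens at most once for each $\beta_0$. By \eqref{eq:part}, these $\beta$ and $\beta_0$ are ancestors of $\home(y)$, so each has at most $p$ possible values. There are $O(\log f)$ classes, so the pair is collected $O(p\log f)$ times.

\medskip\noindent
\textbf{Property (P3).}
A cluster receives a row set $B_\gamma$ only when all of $B_\gamma\times A_\gamma$ is marked, and exactly these pairs are then added to the multiplicities. Every marked pair was collected, so there are at most $M$ of them.

\subsection{Running Time}

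A cluster with $|A_\gamma|\le r$ costs $\tilde O(r|A_\gamma|)$. Now consider a cluster $\gamma$ of class $k$.

\medskip\noindent
\textbf{Stages 1 and 2.}
Computing the parts takes $\tilde O(k)$ time. Any call of $\Fill$ has fewer than $2rp$ rows. The probes of one vertex of $S$ or $S'$ read disjoint parts, so they read $O(k)$ vertices in total. Stage 2 takes $\tilde O(r^2)$ time per cluster. Altogether this is $\tilde O(rk)$.

\medskip\noindent
\textbf{Stage 3.}
For one batch, reading $Q$, initializing the counters, and computing $Y'Y'^\top$ take $\tilde O(w^2)$ time plus $O((w/t)^2)$ products of $t\times t$ zero-one matrices. Shared among $t$ clusters, this is $\tilde O(w^2t^{\omega-3})$ each.

The cluster $\gamma$ inspects $O(kw/t)$ counters, and $kw/t\le w^2t^{\omega-3}$ because $k\le w$ and $\omega\ge2$. The counters are always exact, so every scan of a block collects at least one pair. Hence $\gamma$ makes at most $k$ scans and marks at most $k$ pairs, each at a cost of $\tilde O(t)\le\tilde O(r)$. It has $O(rpk)$ pairs outside $C_\gamma\times C_\gamma$.

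\medskip\noindent
\textbf{Total.}
The cluster $\gamma$ thus costs $\tilde O(rk+w^2t^{\omega-3})$. Substituting $w\le n^{o(1)}fk/r$ and $t=r^2/k$, and then using $k\le4f$ and $f^{6-\omega}\le r^{9-2\omega}$, we get
\[
w^2t^{\omega-3}\ \le\ n^{o(1)}\,k\cdot f^2k^{4-\omega}r^{2\omega-8}\ \le\ n^{o(1)}\,k\cdot f^{6-\omega}r^{2\omega-8}\ \le\ n^{o(1)}\,kr .
\]
Since $k<2|A_\gamma|$ and $\sum_\gamma|A_\gamma|\le M$, the total time is $n^{o(1)}Mr=m^{1+o(1)}f^\mu$. This proves Theorem~\ref{thm:fastplan}.

\end{document}
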